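\documentclass[12pt]{amsart}
\usepackage{amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sn}{\mathbf{sn}}
\newcommand{\tn}{\mathbf{tn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the three circle theorem]{A short proof of the three circle theorem on almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the three circle theorem of Yu and Zhang on almost Hermitian manifolds, which generalizes Gang Liu's theorem on K\"ahler manifolds. We bound the distance function along a single curve by the lengths of an explicit family of paths, and then apply the second derivative test in one variable. The distance function is never differentiated, so the proof needs no Bochner formula, no Riccati comparison theorem and no discussion of the cut locus. The maximum principle on which the original proof relies is obtained afterwards as a corollary, in its strong form.
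\end{abstract}
\maketitle

\section{Introduction}
Liu's extension \cite{Liu} of Hadamard's three circle theorem has become a basic tool in the function theory of complete K\"ahler manifolds. It gives the sharp dimension estimate for holomorphic functions of polynomial growth, which Ni \cite{Ni} had obtained under stronger assumptions, and it enters Liu's solution \cite{Liu-Ann} of Yau's finite generation conjecture. The statement is as follows.

\begin{thm}[Liu \cite{Liu}]
A complete K\"ahler manifold has nonnegative holomorphic sectional curvature exactly when, for each ball $B_o(R)$ and each nonzero holomorphic function $f$ on it, $\log\sup_{B_o(r)}|f|$ is convex in $\log r$ for $0<r<R$.
\end{thm}

There are versions of this result on Sasakian manifolds \cite{CHL} and on K\"ahler-Ricci solitons \cite{JZ}. Yu and Zhang \cite[Theorem 1.3]{YZ} proved the convexity on almost Hermitian manifolds, for a general radial curvature bound and for a class of functions containing the $C^2$ pluri-subharmonic ones. Our aim is to give a simpler proof of their theorem, which is Theorem \ref{thm-main} below.

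We first fix the notation. Throughout, $(M^{2n},J,g)$ is a connected almost Hermitian manifold with Levi-Civita connection $\nabla$, and $\Hess(u)=\nabla du$. The Chern connection $D$ is determined by $Dg=0$, $DJ=0$ and the condition
\begin{equation}\label{eq-torsion}
\tau(JX,Y)=\tau(X,JY)
\end{equation}
on its torsion $\tau(X,Y)=D_XY-D_YX-[X,Y]$. This condition says that $\tau$ has no $(1,1)$-part. We write $R^D(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ and $R^D(X,Y,Z,W)=\ip{R^D(X,Y)Z}{W}$, and we extend all tensors complex linearly. Geodesics are those of $\nabla$, and they are called normal if they have unit speed. A curve $\sigma$ with $D_{\sigma'}\sigma'=0$ is called a $D$-geodesic. A smooth function $f$ is holomorphic if $\dbar f=0$, and a real $C^2$ function $u$ is pluri-subharmonic if $\ii\p\dbar u:=\ii(d\dbar u)^{1,1}\geq0$. For $o\in M$, we put $r_o=d(o,\cdot)$ and
\begin{equation*}
M_o(u,r)=\max_{\{r_o\leq r\}}u.
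\end{equation*}
As in \cite{YZ}, we work with the operator
\begin{equation*}
L[u]=\Hess(u)(\nabla u,\nabla u)+\Hess(u)(J\nabla u,J\nabla u)
\end{equation*}
and with the following curvature.

\begin{defn}[\cite{YZ}]\label{def-H}
Given a real unit vector $X$, choose a unitary $(1,0)$-frame $e_1,\dots,e_n$ with $e_1=\frac1{\sqrt2}(X-\ii JX)$, and write $\tau(e_i,e_j)=\tau_{ij}^ke_k+\tau_{ij}^{\bar k}\bar e_k$. The holomorphic sectional curvature of $X$ is
\begin{equation*}
H(X)=R^D(e_1,\bar e_1,e_1,\bar e_1)-\sum_{i=2}^n|\tau_{i1}^1+\tau_{i1}^{\bar1}|^2.
\end{equation*}
\end{defn}

The curvature enters our argument only through the next estimate. It concerns the values of $r_o$ on one curve, and it holds whether or not $r_o$ is smooth there.

\begin{thm}\label{thm-comparison}
Let $(M^{2n},J,g)$ be complete, $o\in M$ and $0<R\leq\infty$. Suppose that $h\in C^1((0,R))$ satisfies $\lim_{t\to0^+}th(t)=1$ and
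\begin{equation}\label{eq-h}
h'(t)+h^2(t)+H(\gamma'(t))\geq0,\qquad 0<t\leq l,
\end{equation}
along every normal minimal geodesic $\gamma:[0,l]\to B_o(R)$ with $\gamma(0)=o$ and $l>0$. For such a $\gamma$, let $\sigma$ be the $D$-geodesic with $\sigma(0)=\gamma(l)$ and $\sigma'(0)=J\gamma'(l)$. Then, for some constant $C$ and all small $|s|$,
\begin{equation}\label{eq-comparison}
r_o(\sigma(s))\leq l+\tfrac12h(l)s^2+C|s|^3.
\end{equation}
\end{thm}

Let $\sn_K$ be the solution of $y''+Ky=0$ with $y(0)=0$ and $y'(0)=1$, and let $\tn_K=\sn_K/\sn_K'$. The three circle theorem reads as follows.

\begin{thm}[Yu-Zhang \cite{YZ}]\label{thm-main}
Let $M$, $o$, $R$ and $h$ be as in Theorem \ref{thm-comparison}, and let $v\in C^2((0,R))$ satisfy $v'>0$ and $v''+hv'\leq0$. Then the following are convex functions of $v(r)$ for $0<r<R$:
\begin{enumerate}
\item $M_o(u,r)$, for every $u\in C^2(B_o(R))$ with $L[u]\geq0$;
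\item $M_o(u,r)$, for every pluri-subharmonic $u\in C^2(B_o(R))$;
\item $\log M_o(|f_1|^2+\cdots+|f_k|^2,r)$, for all holomorphic functions $f_1,\dots,f_k$ on $B_o(R)$.
\end{enumerate}
If $H\geq K$ on $B_o(R)$ for a constant $K$, then these conclusions hold with $v(r)=\log\tn_K(r/2)$.
\end{thm}

The theorem is stated in \cite{YZ} for noncompact $M$, but we do not need this assumption. When $K>0$, the last assertion presupposes $R\leq\pi/\sqrt K$, so that $v$ is defined. For noncompact $M$ this bound is automatic (see Remark \ref{rem-K}).

The only earlier proof that we know in this generality is the one in \cite{YZ}, which has four stages. First, a Riccati equation for $L[r_o]$ off the cut locus is taken from the Bochner computation in \cite{Yu}, and a comparison theorem is applied to it. Second, cut points are treated by Calabi's trick \cite{Ca}, with an auxiliary Riccati equation to compensate for moving the base point. Third, a general maximum principle for sub- and supersolutions in the barrier sense is proved. Fourth, this principle is applied twice, once for the monotonicity of the maximum over spheres and once for its convexity. Liu's proof in the K\"ahler case also goes through the Bochner formula, a Riccati inequality and Calabi's trick. In the present proof, one length computation replaces the first two stages, and the second derivative test along the two curves $\gamma$ and $\sigma$ replaces the general maximum principle. No result of \cite{YZ}, \cite{Yu} or \cite{Liu} is used.

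The ingredients have the following origins. Comparing $u$ with a perturbed radial function on an annulus, and testing the Hessian only on the complex line of the gradient, is Liu's idea \cite{Liu}. Varying a geodesic in the direction $J\gamma'$ is the Synge-type argument behind the diameter estimates of Tsukamoto \cite{Ts} and Gray \cite{Gray}. Second variation formulas for connections with torsion appear in the works of Tosatti \cite{To} and Yang \cite{Yang}. Off the cut locus, \eqref{eq-comparison} amounts to the bound $L[r_o]\leq h(r_o)$ of \cite{YZ}. Replacing the distance by the lengths of explicit paths at a maximum point is familiar from estimates for moduli of continuity (see Andrews-Clutterbuck \cite{AC} and Andrews-Xiong \cite{AX}). Our contribution is to combine these ideas, with paths built directly from the given function $h$.

Since no maximum principle for $L$ is assumed in the proof of Theorem \ref{thm-main}, we can deduce one from it. The weak form of the next statement is \cite[Theorem 1.4]{YZ}.

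\begin{cor}\label{cor-max}
Let $\Omega$ be a connected open subset of a complete almost Hermitian manifold. If $u\in C^2(\Omega)$ satisfies $L[u]\geq0$ and attains its maximum in $\Omega$, then $u$ is constant. In particular, the maxima in Theorem \ref{thm-main} may be taken over the sphere $\{r_o=r\}$ whenever this sphere is nonempty.
\end{cor}

The paper has two more sections. Section 2 contains the computations with the Chern connection and the proof of Theorem \ref{thm-comparison}. Section 3 contains the proofs of Theorem \ref{thm-main} and Corollary \ref{cor-max}.

\section{Preliminaries and distance comparison}
By \eqref{eq-torsion} and the skew symmetry of $\tau$,
\begin{equation}\label{eq-line}
\tau(JX,X)=0.
\end{equation}
Let $B(X,Y)=D_XY-\nabla_XY$, which is a tensor, and put $A(X)=B(X,X)$.

\begin{lem}\label{lem-A}
For real tangent vectors $X$ and $Z$,
\begin{equation}\label{eq-A}
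\ip{A(X)}{Z}=\ip{\tau(Z,X)}{X}.
\end{equation}
Both $A(X)$ and $A(JX)$ are orthogonal to $X$ and to $JX$. If $\|X\|=1$, then
\begin{equation}\label{eq-H}
H(X)=R^D(X,JX,JX,X)-2\|A(X)\|^2.
\end{equation}
\end{lem}
\begin{proof}
We have $\tau(Z,X)=B(Z,X)-B(X,Z)$, and each $B(Y,\cdot)$ is skew-adjoint because both connections preserve $g$. This gives \eqref{eq-A}, and the orthogonality follows from \eqref{eq-line}.

In the frame of Definition \ref{def-H}, $X=(e_1+\bar e_1)/\sqrt2$ and $\tau(e_i,\bar e_1)=0$. So $\ip{A(X)}{e_i}=\frac12(\tau_{i1}^1+\tau_{i1}^{\bar1})$ by \eqref{eq-A}, and
$$2\|A(X)\|^2=4\sum_{i=1}^n|\ip{A(X)}{e_i}|^2=\sum_{i=2}^n|\tau_{i1}^1+\tau_{i1}^{\bar1}|^2.$$
Finally, $R^D(e_1,\bar e_1,e_1,\bar e_1)=R^D(X,JX,JX,X)$, since $R^D$ is skew in its first two and in its last two arguments.
\end{proof}

The next lemma is standard. It reduces (2) and (3) of Theorem \ref{thm-main} to (1).

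\begin{lem}\label{lem-psh}
A pluri-subharmonic function $u$ satisfies $L[u]\geq0$. If the components of $F=(f_1,\dots,f_k)$ are holomorphic and $\e>0$, then $\log(|F|^2+\e)$ is pluri-subharmonic.
\end{lem}
\begin{proof}
We have $2\ii\,d\dbar u=-d(du\circ J)$, and only the $(1,1)$-part of a $2$-form contributes to its value on $(X,JX)$. Hence, by $DJ=0$ and \eqref{eq-line},
\begin{align*}
2\ii\p\dbar u(X,JX)&=(D_Xdu)(X)+(D_{JX}du)(JX)\\
&=\Hess(u)(X,X)+\Hess(u)(JX,JX)\\
&\qquad-\ip{A(X)+A(JX)}{\nabla u}.
\end{align*}
For $X=\nabla u$, the right hand side is $L[u]$ by Lemma \ref{lem-A}. This proves the first assertion. The pull-back $F^*$ preserves the types of forms and commutes with $d$, hence with $\p\dbar$. So the second assertion follows from the pluri-subharmonicity of $\log(|z|^2+\e)$ on $\C^k$.
\end{proof}

We now compute the metric of a thin strip along a geodesic.

\begin{lem}\label{lem-strip}
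Let $\gamma:[0,l]\to M$ be a normal geodesic. For small $|s|$, let $s\mapsto\Sigma(t,s)$ be the $D$-geodesic leaving $\gamma(t)$ with velocity $J\gamma'(t)$, and put $T=\p_t\Sigma$ and $S=\p_s\Sigma$. Then, uniformly in $t$,
\begin{equation*}
\|T\|^2=1-H(\gamma'(t))s^2+O(|s|^3),\quad \ip TS=O(s^2),\quad \|S\|^2=1.
\end{equation*}
\end{lem}
\begin{proof}
Since $D_sS=0$, we have $\|S\|=1$. Differentiating the identity $D_sT=D_tS+\tau(S,T)$ gives
\begin{equation}\label{eq-DDT}
D_sD_sT=R^D(S,T)S+(D_S\tau)(S,T)+\tau(S,D_sT).
\end{equation}
Now set $s=0$ and write $A=A(T)$. Then $S=JT$, and $D_tT=A$ because $\nabla_tT=0$. So $D_sT=JA$ by \eqref{eq-line}, and Lemma \ref{lem-A} gives
$$\p_s\|T\|^2=2\ip{JA}{T}=0,\qquad \p_s\ip TS=\ip{JA}{JT}=0.$$
Since $DJ=0$, the skew tensor $D_S\tau$ also satisfies \eqref{eq-torsion}, and hence \eqref{eq-line}. Thus the middle term of \eqref{eq-DDT} vanishes. The last term is $\tau(JT,JA)=\tau(A,T)$, and $\ip{\tau(A,T)}{T}=\|A\|^2$ by \eqref{eq-A}. Therefore
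\begin{align*}
\tfrac12\p_s^2\|T\|^2&=\|D_sT\|^2+\ip{D_sD_sT}{T}\\
&=2\|A\|^2-R^D(T,JT,JT,T)=-H(T)
\end{align*}
by \eqref{eq-H}. The lemma follows from Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comparison}]
Let $\Sigma$ be the strip along $\gamma$, so that $\sigma(s)=\Sigma(l,s)$. For a bounded function $\varphi\in C^1((0,l])$ and small $|s|$, consider the path $c_s(t)=\Sigma(t,s\varphi(t))$. Its velocity is $T+s\varphi'S$. By Lemma \ref{lem-strip} and the inequality $\|c_s'\|\leq\frac12(1+\|c_s'\|^2)$,
\begin{equation}\label{eq-speed}
\|c_s'\|\leq1+\frac{s^2}2\left((\varphi')^2-H(\gamma')\varphi^2\right)+C_1|s|^3(1+|\varphi'|),
\end{equation}
where $C_1$ is independent of $s$ and $t$. We choose
$$\varphi(t)=\exp\left(-\int_t^lh\right),\qquad\text{so that}\quad\varphi'=h\varphi,\quad\varphi(l)=1.$$
Near $t=0$ we have $h\geq\frac1{2t}$. So $\varphi$ is increasing there and $\varphi(0^+)=0$. In particular, $\varphi$ is bounded and $\int_0^l|\varphi'|<\infty$. By \eqref{eq-h},
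$$(\varphi')^2-H(\gamma')\varphi^2\leq(h'+2h^2)\varphi^2=(h\varphi^2)'.$$
Integrate \eqref{eq-speed} over $[\delta,l]$, where $\delta$ is so small that $h(\delta)>0$. Dropping the negative boundary term at $\delta$, we get
$$d(c_s(\delta),\sigma(s))\leq l+\frac{s^2}2h(l)+C_1|s|^3\int_0^l(1+|\varphi'|).$$
As $\delta\to0^+$, the point $c_s(\delta)$ tends to $o$, and \eqref{eq-comparison} follows.
\end{proof}

\begin{rem}\label{rem-K}
If $M$ is complete and noncompact and $H\geq K>0$ on $B_o(R)$, then $R\leq\pi/\sqrt K$, by the argument of Tsukamoto and Gray. Indeed, otherwise there is a normal minimal geodesic $\gamma$ from $o$ of length $l\in(\pi/\sqrt K,R)$. Take $\varphi(t)=\sin(\pi t/l)$ in \eqref{eq-speed}. The paths $c_s$ then join $o$ to $\gamma(l)$ and have length at most $l+\frac l4(\pi^2/l^2-K)s^2+O(|s|^3)$. This is less than $l$ for small $s\neq0$, which is impossible.
\end{rem}

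\section{Three circle theorem and strong maximum principle}
In this section, we turn Theorem \ref{thm-comparison} into a second derivative test and apply it on an annulus.

\begin{lem}\label{lem-test}
In the setting of Theorem \ref{thm-comparison}, let $x\in M$ with $l=r_o(x)\in(0,R)$. Let $u$ be $C^2$ near $x$, and let $w$ be $C^2$ near $l$ with $w'(l)>0$. If $u-w(r_o)$ has a local maximum at $x$, then
$$L[u](x)\leq w'(l)^2\left(w''(l)+h(l)w'(l)\right).$$
\end{lem}
\begin{proof}
After adding a constant to $w$, we have $u\leq w(r_o)$ near $x$, with equality at $x$. Let $\gamma$ be a normal minimal geodesic from $o$ to $x$, extended beyond $x$ as a geodesic. Put $X=\gamma'(l)$ and let $\sigma$ be as in Theorem \ref{thm-comparison}. Since $w$ is increasing near $l$, upper bounds for $r_o$ give upper bounds for $u$:
\begin{align}
u(y)&\leq w(l+d(x,y)),\label{eq-a}\\
u(\gamma(t))&\leq w(t),\label{eq-b}\\
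u(\sigma(s))&\leq w\left(l+\tfrac12h(l)s^2+C|s|^3\right).\label{eq-c}
\end{align}
These hold near $y=x$, $t=l$ and $s=0$ respectively, with equality at those points.

By \eqref{eq-a}, $\|\nabla u(x)\|\leq w'(l)$. By \eqref{eq-b}, $\ip{\nabla u}{X}=w'(l)$. Hence $\nabla u(x)=w'(l)X$. Comparing second derivatives in \eqref{eq-b} and \eqref{eq-c}, we find
$$\Hess(u)(X,X)\leq w''(l),\qquad (u\circ\sigma)''(0)\leq h(l)w'(l).$$
At $s=0$, the vector $\nabla_{\sigma'}\sigma'=-A(JX)$ is orthogonal to $\nabla u(x)$ by Lemma \ref{lem-A}. So $(u\circ\sigma)''(0)=\Hess(u)(JX,JX)$. Adding the two inequalities and multiplying by $w'(l)^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $L[u]\geq0$, and let $0<r_1<r_2<r_3<R$. Choose constants $a$ and $b$ with $av(r_i)+b=M_o(u,r_i)$ for $i=1,3$. Then $a\geq0$, since the balls are nested. To prove (1), we must show that
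\begin{equation}\label{eq-goal}
M_o(u,r_2)\leq av(r_2)+b.
\end{equation}
For $\e>0$, the function $w=av+b-\e e^{-v}$ satisfies $w'=(a+\e e^{-v})v'>0$ and
$$w''+hw'=(a+\e e^{-v})(v''+hv')-\e e^{-v}(v')^2<0.$$
By Lemma \ref{lem-test}, $u-w(r_o)$ has no local maximum in $\{r_1<r_o<r_3\}$. Its maximum over the compact set $\{r_1\leq r_o\leq r_3\}$ is therefore attained where $r_o=r_1$ or $r_o=r_3$, and so it is at most $\e e^{-v(r_1)}$. Letting $\e\to0^+$, we obtain $u\leq av(r_o)+b$ on this set. On $\{r_o\leq r_1\}$ we have $u\leq av(r_1)+b$ by the choice of $a$ and $b$. Since $av$ is nondecreasing, \eqref{eq-goal} follows.

Assertion (2) follows from (1) and Lemma \ref{lem-psh}. By the same lemma, with $F=(f_1,\dots,f_k)$,
$$\log\left(M_o(|F|^2,r)+\e\right)=M_o\left(\log(|F|^2+\e),r\right)$$
is convex in $v(r)$. Letting $\e\to0^+$ in the convexity inequality gives (3). The limiting inequality also shows that the value $\log0=-\infty$ occurs only when $F\equiv0$.

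Finally, suppose that $H\geq K$ on $B_o(R)$. The function $h=\sn_K'/\sn_K$ satisfies $th(t)\to1$ and $h'+h^2=-K$, hence \eqref{eq-h}. The function $v(t)=\log\tn_K(t/2)$ has $v'=1/\sn_K>0$, and so $v''+hv'=0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-max}]
Suppose that $u$ attains its maximum $m$ at $z\in\Omega$. Choose $\rho>0$ with $B_z(3\rho)\subset\Omega$, and $K<0$ with $H\geq K$ on this ball. Let $p\in B_z(\rho)$. By Theorem \ref{thm-main}, $M_p(u,r)$ is convex in $\log\tn_K(r/2)$ for $0<r<2\rho$, and it equals $m$ for $\rho\leq r<2\rho$. A convex function that is constant on an interval is nowhere less than that constant. Letting $r\to0^+$, we get $u(p)=m$. Thus $\{u=m\}$ is open and closed in $\Omega$, and $u\equiv m$.

For the last assertion, apply this to $\Omega=B_o(r)$, taking $u=\log(|F|^2+1)$ in case (3).
\end{proof}

\begin{thebibliography}{99}
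\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.
\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.
\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.
\bibitem{CHL} S.-C. Chang, Y. Han and C. Lin, \emph{On the three-circle theorem and its applications in Sasakian manifolds}, arXiv:1801.08858.
\bibitem{Gray} A. Gray, \emph{Nearly K\"ahler manifolds}, J. Differential Geometry 4 (1970), 283--309.
\bibitem{JZ} R.-Q. Jian and Z.-H. Zhang, \emph{Three circles theorems and Liouville type theorems}, arXiv:2404.08546.
\bibitem{Liu} G. Liu, \emph{Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds}, Duke Math. J. 165 (2016), 2899--2919.
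\bibitem{Liu-Ann} G. Liu, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and the finite generation conjecture}, Ann. of Math. (2) 184 (2016), 775--815.
\bibitem{Ni} L. Ni, \emph{A monotonicity formula on complete K\"ahler manifolds with nonnegative bisectional curvature}, J. Amer. Math. Soc. 17 (2004), 909--946.
\bibitem{To} V. Tosatti, \emph{A general Schwarz lemma for almost-Hermitian manifolds}, Comm. Anal. Geom. 15 (2007), 1063--1086.
\bibitem{Ts} Y. Tsukamoto, \emph{On K\"ahlerian manifolds with positive holomorphic sectional curvature}, Proc. Japan Acad. 33 (1957), 333--335.
\bibitem{Yang} X. Yang, \emph{Comparison theorems in Hermitian geometry I}, arXiv:2507.15002.
\bibitem{Yu} C. Yu, \emph{Hessian comparison and eigenvalue estimate of almost Hermitian manifolds}, arXiv:1209.5990.
\bibitem{YZ} C. Yu and C. Zhang, \emph{Three circle theorem on almost Hermitian manifolds and applications}, arXiv:2110.12566.
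\end{thebibliography}
\end{document}
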